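# Security Games on General Attack Graphs with Adaptive Attackers: Depth Determines Approximability

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a game in which a defender spreads a delay budget over the controls of an attack graph, and an attacker who sees the outcome of every attempt searches for a route to the target. Efficient exact algorithms are known for series–parallel graphs. We treat arbitrary acyclic graphs. Let $D$ be the largest number of controls on an attack path. For every fixed $D$, we compute in polynomial time an allocation that, given $O(D)$ times the budget, protects the target as well as the optimal allocation, up to any additive error. We also give an index policy that matches the optimal attacker when run $O(D)$ times faster. For both players, the factor $\Theta(D)$ is the best possible unless NP = RP. When lockout limits are bounded, a second algorithm handles the defender's problem in polynomial time at every depth, and it extends to Parallel-AND gates. To our knowledge, these are the first approximation guarantees for this game without a restriction on topology.

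## 1 Introduction

An attack graph records which controls stand between an intruder and an asset. A defender can slow each control down, but legitimate users bear that delay too, so the total is limited. Ling et al. (2026) modelled the resulting allocation problem as a game against an attacker who retries, abandons and resumes routes. They solved it on parallel chains. Tan, Chin and Ling (2026) solved it on series–parallel (SP) graphs, showed that Parallel-AND gates make the attacker's problem NP-hard, and left approximation with such gates open.

Many attack graphs are not series–parallel. Two credentials that unlock overlapping sets of hosts can already break the structure. The value of one branch then depends on what happened in the others, and the SP recursion no longer applies. This paper asks how well the game can be solved when routes overlap arbitrarily.

The answer is governed by depth. Theorems 1 and 2 approximate both players' problems within a factor $O(D)$ in speed or budget, however large or interconnected the graph is. Their running time is polynomial for fixed $D$. Theorem 3 removes $D$ from the exponent for the defender when lockout limits are bounded. Theorem 4 shows that the factor in Theorems 1 and 2 is optimal up to a constant.

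## 2 Related Work

**Security Games on Attack Graphs.** The closest work is Tan et al. (2026), whose model we keep apart from the topology. On SP graphs their exact algorithm remains preferable to ours. Durkota et al. (2015) allow general attack graphs, but solve an attacker MDP that can be exponentially large. Combining approximate best responses with no-regret learning is standard (Freund and Schapire, 1999). Our way of measuring approximation is resource augmentation (Kalyanasundaram and Pruhs, 2000).

**Index Policies and Stochastic Search.** Index rules are optimal for independent arms (Gittins, 1979), branching bandits (Weiss, 1988) and frontier exploration on forests (Choo et al., 2025). Boodaghians et al. (2020) solve Pandora's problem under tree-like order constraints and prove hardness under more general ones. Greedy selection by conditional gain is analysed by Golovin and Krause (2011). Their guarantees do not cover steps whose only use is to unlock later steps.

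**Network Design and Query Complexity.** Our recursion over depth is inspired by the directed Steiner tree algorithm of Charikar et al. (1999). Random failures and discounting call for a different selection rule and analysis. Our doubling schedule follows minimum-latency algorithms (Blum et al., 1994). Theorem 3 uses blocking flows (Dinitz, 1970) and the hybrid argument of O'Donnell et al. (2005). The lower bound adapts the recursive construction of Halperin and Krauthgamer (2003), the covering gadgets of Lund and Yannakakis (1994), and the permuted colorings of Feige et al. (2002).

## 3 Security Games with General Attack Graphs

### 3.1 Controls and Depth

An attack graph is an acyclic directed multigraph $(\mathcal V,\mathcal E)$ with source $s$ and target $\varphi$, in which every vertex lies on an $s$–$\varphi$ path. Its *depth* $D$ is the largest number of edges on such a path.

Each edge $e$ is a *control*. An attempt on $e$ takes time $\ell_e$ and, after $k$ failures, succeeds with probability $p_e(k)$. As in Tan et al., $p_e(k)$ is non-increasing in $k$, and $e$ locks out after $q_e$ failures. Write $Q=\sum_e q_e$. We realize the randomness by one independent coin for each pair $(e,k)$.

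### 3.2 Attack Runs

Initially only $s$ is reached. The *frontier* consists of the controls that have a reached tail and an unreached head and are not locked out. The attacker repeatedly attempts a frontier control, and a success reaches its head. We write $k_e$ for the current number of failures on $e$.

Let $T$ be the time at which $\varphi$ is reached, with $T=\infty$ if it never is. For a discount rate $\lambda>0$, put

$$V^\pi(\ell)=\mathbb E[\exp(-\lambda T)],\qquad V^*(\ell)=\max_\pi V^\pi(\ell).$$

Equivalently, $V^\pi$ is the probability of reaching $\varphi$ before an independent *detection* time, which is exponential with rate $\lambda$.

Policies may be randomized and history-dependent. Attempting a control whose head is already reached is no better than flipping a private coin. We therefore allow or exclude such attempts as convenient.

### 3.3 Defense Allocation as a Game

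The defender picks $\ell$ in the simplex $\mathcal L=\{\ell\ge0:\sum_e\ell_e=1\}$ to minimize $V^*(\ell)$. This function is convex and non-increasing in each coordinate.

A policy $\pi$ is *$(\alpha,\varepsilon)$-approximate* for $\ell$ if

$$V^\pi(\ell/\alpha)\ge V^*(\ell)-\varepsilon .$$

An allocation $\hat\ell\in\mathcal L$ is *$(\alpha,\varepsilon)$-approximate* if

$$V^*(\hat\ell)\le\min_{\ell\in\mathcal L}V^*(\ell/\alpha)+\varepsilon .$$

So $\alpha$ is the attacker's extra speed or the defender's extra budget. Throughout, $0<\varepsilon\le1/2$. Running times count arithmetic operations, exponentials and coin flips. Allocation algorithms must succeed with probability at least $2/3$.

## 4 Solving for Near-Optimal Policies and Allocations

### 4.1 Structure of the Attacker's Problem

On SP graphs, the index of a control does not depend on its siblings. In general it must.

**Example 1.** Let each entry control lead to a gateway, let each gateway give free access to a set of hosts, and let each host have one unlikely control into $\varphi$. A gateway is worth only the hosts that have not yet been tried. Breaching one gateway can therefore make another worthless.

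We will re-evaluate each control against the current reached set, by simulating what the policy itself would do behind that control.

### 4.2 An Index Policy for Every Attack Graph

**Theorem 1 (Attacker).** *For every attack graph of depth $D$ and every $\ell\ge0$, there is a $(2800D,\varepsilon)$-approximate policy whose moves can be computed in time $(Q/\varepsilon)^{O(D)}$.*

Choose time units in which the *reference attacker*, whom we want to match, is detected at rate $1$. Our attacker is detected at rate $\mu=1/(56D)$. Let $\tau_e=\exp(\ell_e)-1$ be the odds that the reference attacker is detected during one attempt on $e$. Fix a set of *prices* $Z=\{1,\frac12,\frac14,\dots,z_0\}$.

The procedure below owns a vertex set $S$, never enters a set $X$ of vertices reached earlier, and has a cutoff price $z$. Let $G(w,R,z)$ be the probability that $\mathrm{Explore}(\{w\},R,z)$ reaches $\varphi$ undetected, when no control with tail outside $R$ has been attempted. In particular, $G(\varphi,R,z)=1$.

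> **Algorithm 1.** $\mathrm{Explore}(S,X,z)$
>
> 1. If $\varphi\in S$, end the whole run with success.
> 2. Put $R=S\cup X$. Consider each control $e=(v,w)$ with $v\in S$ and $w\notin R$ that is not locked out, and each price $z'\ge z$. Estimate $G(w,R,z')$ by independent simulations. The pair $(e,z')$ *passes* if the estimate $\hat G$ satisfies $p_e(k_e)\,\hat G\ge\frac32z'\tau_e$.
> 3. If no pair passes, return $S$.
> 4. Choose a passing pair with the largest $z'$ and attempt $e$ once. If the attempt succeeds, call $\mathrm{Explore}(\{w\},R,z')$ and add the returned set to $S$. Go to Step 2.

The largest price at which $e$ passes is its index. It compares the whole gain behind $e$ with the cost of $e$ alone. Downstream costs are not subtracted. Three facts explain why this works.

1. If every frontier control fails at price $z$, the reference attacker can gain only $O(z)$ from that point on.
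2. Higher prices are tried first. Detection during an attempt at price $z'$ therefore forfeits only $O(z')$.
3. Each attempt is paid for by the successes behind it, and each success pays for at most $D$ attempts.

The total forfeited is thus $O(\mu D)$ times our own gain. With $\mu=1/(56D)$, the procedure obtains $7/8$ of the reference value, up to a small additive error. Running it on successively longer time scales recovers the rest. Appendix A gives the proof.

### 4.3 Near-Optimal Defense Allocation

**Theorem 2 (Defender).** *For every attack graph of depth $D$, a $(5600D,\varepsilon)$-approximate allocation can be computed in time $(Q/\varepsilon)^{O(D)}$.*

The defender runs regret matching against the policy of Theorem 1. The guarantee holds against the exactly optimal attacker, although that attacker is never computed. See Appendix B.

### 4.4 Bounded Lockouts and the Parallel-AND Setting

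When lockout limits are small, the defender needs no best responses. It can sample which controls are breachable, greedily pack control-disjoint attack paths, and delay each control in proportion to how often the packing uses it.

**Theorem 3 (Arbitrary depth).** *Let $q=\max_eq_e$. A $(16qD/\varepsilon^2,\varepsilon)$-approximate allocation can be computed in time $O(Q+|\mathcal E|^3\log(2|\mathcal E|))$.*

*With factor $32qD^2/\varepsilon^2$, the same holds against attackers who may attempt controls in any order. It also holds for networks with Parallel-AND gates, where $D$ is the largest size of a minimal set of controls that completes the network.*

A Parallel-AND gate requires all of its subnetworks to be breached, in any order. The instances that Tan et al. prove hard for the attacker have $q=D=2$. See Appendix C.

### 4.5 Intractability Below a Linear Factor

**Theorem 4 (Matching hardness).** *Fix $D\ge1000$. Unless NP = RP, no randomized polynomial-time algorithm computes $(D/1000,\,1/8)$-approximate policies on all attack graphs of depth at most $D$. The same is true for allocations.*

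The proof stacks about $D$ covering problems. A satisfying assignment lets the attacker cover every level without overlap. Otherwise the overlaps accumulate across levels and cost a factor $\Omega(D)$. See Appendix D.

## 5 Conclusion

For every fixed depth $D$, the best speed or budget factor achievable in polynomial time is $\Theta(D)$ for both players, unless NP = RP.

The results are theoretical, and the constants are not optimized. The exponent in Theorems 1 and 2 grows with $D$. Conditional lower bounds for directed Steiner tree (Belgi and Nutov, 2026) suggest that this is necessary, but we do not prove it. Theorem 4 uses logarithmic lockout limits, so the best factor for the defender under constant lockout limits remains open.

## References

- A. Belgi, Z. Nutov. Superpolylogarithmic hardness and approximation algorithms for directed Steiner tree and node-weighted group Steiner tree. arXiv:2612.31515, 2026.
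- A. Blum, P. Chalasani, D. Coppersmith, W. Pulleyblank, P. Raghavan, M. Sudan. The minimum latency problem. STOC, 1994.
- S. Boodaghians, F. Fusco, P. Lazos, S. Leonardi. Pandora's box problem with order constraints. EC, 2020.
- M. Charikar, C. Chekuri, T. Cheung, Z. Dai, A. Goel, S. Guha, M. Li. Approximation algorithms for directed Steiner problems. *J. Algorithms*, 1999.
- D. Choo, Y. Pan, T. Wang, M. Tambe, A. van Heerden, C. Johnson. Adaptive frontier exploration on graphs with applications to network-based disease testing. arXiv:2505.21671, 2025.
- Y. Dinitz. Algorithm for solution of a problem of maximum flow in a network with power estimation. *Soviet Math. Doklady*, 1970.
- K. Durkota, V. Lisý, B. Bošanský, C. Kiekintveld. Optimal network security hardening using attack graph games. IJCAI, 2015.
- U. Feige, M. Halldórsson, G. Kortsarz, A. Srinivasan. Approximating the domatic number. *SIAM J. Comput.*, 2002.
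- Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. *Games Econ. Behav.*, 1999.
- J. Gittins. Bandit processes and dynamic allocation indices. *J. Roy. Statist. Soc. B*, 1979.
- D. Golovin, A. Krause. Adaptive submodularity. *JAIR*, 2011.
- E. Halperin, R. Krauthgamer. Polylogarithmic inapproximability. STOC, 2003.
- S. Hart, A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. *Econometrica*, 2000.
- B. Kalyanasundaram, K. Pruhs. Speed is as powerful as clairvoyance. *JACM*, 2000.
- C. K. Ling, J. Černý, H. H. Chin, G. Iyengar, C. Kroer. Security games with layered defenses: adaptive adversaries and Gittins indices. AAAI, 2026.
- C. Lund, M. Yannakakis. On the hardness of approximating minimization problems. *JACM*, 1994.
- R. O'Donnell, M. Saks, O. Schramm, R. Servedio. Every decision tree has an influential variable. FOCS, 2005.
- M. Ogihara. Polynomial-time membership comparable sets. *SIAM J. Comput.*, 1995.
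- E. Petrank. The hardness of approximation: gap location. *Comput. Complexity*, 1994.
- R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.
- R. K. M. Tan, H. H. Chin, C. K. Ling. Security games on series–parallel attack graphs with adaptive attackers. arXiv:2608.21259, 2026.
- L. Valiant, V. Vazirani. NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.*, 1986.
- G. Weiss. Branching bandit processes. *Probab. Engrg. Inform. Sci.*, 1988.

# Appendix

## A Omitted Proof of Theorem 1

### A.1 The Penalized Attack Problem

We use the time units of Section 4.2. A *position* $\sigma$ consists of an owned set $S$, a disjoint forbidden set $X$, and failure counts for the controls leaving $S$. No control with tail outside $R=S\cup X$ has been attempted. The frontier of $\sigma$ consists of the controls from $S$ to $\mathcal V\setminus R$ that are not locked out.

For $\theta\ge0$, let the reference attacker play from $\sigma$ without entering $X$. It receives $1$ for reaching $\varphi$ undetected and $-\theta$ if detected. It may retire at any time for $0$. Let $U_\theta(\sigma)$ be its optimal expected payoff. This is a variant of the retirement problem of Tan et al. Write $U_\theta(w,R)$ for the value of the fresh position that owns $\{w\}$ and forbids $R$.

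These values lie in $[0,1]$. They do not increase when $\theta$ or the forbidden set grows. Moreover,

$$U_0(\sigma)\le U_\theta(\sigma)+\theta. \tag{1}$$

Call a frontier control $e=(v,w)$ *$\theta$-quiet* if $p_e(k_e)\,U_\theta(w,R)\le\theta\tau_e$. While a control stays on the frontier, this property survives any increase in $\theta$, $R$ or $k_e$.

**Lemma A.1 (Quiet frontiers).** *If $\varphi\notin S$ and every frontier control of $\sigma$ is $\theta$-quiet, then $U_\theta(\sigma)=0$.*

*Proof.* Fix a policy that never attempts a control with a reached head. A successful attempt on a frontier control $(v,w)$ of $\sigma$ starts a *branch* rooted at $w$. Every other attempt belongs to the branch of its tail, and so does the vertex that it reaches. Credit the payoff to the attempt that ends the run.

Condition on the history at the start of a branch rooted at $w$. We claim that the expected payoff credited to this branch is at most $U_\theta(w,R)$. An attacker in the fresh position can replay the policy from that history. It makes the branch's attempts for real, simulates all others with private coins, and retires if a simulated attempt ends the run. No control is attempted both inside and outside the branch, so the replay has the correct distribution. Its payoff is exactly the branch's payoff.

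Now consider an attempt on a frontier control $e=(v,w)$ of $\sigma$, made at failure count $k\ge k_e$. Together with the branch that it may start, it contributes at most

$$-\theta\bigl(1-\exp(-\ell_e)\bigr)+\exp(-\ell_e)\,p_e(k)\,U_\theta(w,R)
=\exp(-\ell_e)\bigl(p_e(k)U_\theta(w,R)-\theta\tau_e\bigr)\le0$$

in conditional expectation. Summing over these attempts proves the lemma. ∎

**Lemma A.2 (Earlier work does no harm).** *Run any policy from $\sigma$ until it succeeds, stops, or is interrupted by an independent clock. Treat an interrupted attempt as not made. Let $g$ be the probability of success and $\sigma'$ the final position. Then*

$$U_\theta(\sigma)\le g+\mathbb E\bigl[U_\theta(\sigma')\,;\ \text{no success}\bigr].$$

*Proof.* Run an optimal reference policy for $\sigma$ on the same control coins, and let $Y\le1$ be its payoff. If the first policy did not succeed, the reference policy can be replayed from $\sigma'$. Attempts already made are looked up. Detection during such an attempt is simulated privately and leads to retirement. All other attempts are made for real.

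The replay earns at least $Y$, and the unseen coins are still independent given the history. So on this event the conditional mean of $Y$ is at most $U_\theta(\sigma')$. ∎

### A.2 Analysis of Algorithm 1

Fix $0<\gamma\le z_0$ with $\gamma\le z_0\tau_e$ for all $e$. Outside its simulations, a run makes at most $Q$ attempts and $Q+1$ calls. It therefore computes at most $N=(2Q+1)Q|Z|$ estimates.

Call an estimate *accurate* if its error is at most $\gamma/2$. Use $\lceil2\gamma^{-2}\ln(2N/\gamma)\rceil$ simulations for each. By Hoeffding's inequality, all estimates in a run are accurate with probability at least $1-\gamma$. For an accurate estimate,

$$\text{pass}\ \Rightarrow\ p_e(k_e)\,G(w,R,z')\ge z'\tau_e,\qquad
\text{fail}\ \Rightarrow\ p_e(k_e)\,G(w,R,z')\le2z'\tau_e. \tag{2}$$

Here $G$ is the true success probability of the randomized procedure, including the effect of its own estimation errors.

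**Proposition A.3.** *Let $g$ be the probability that $\mathrm{Explore}$, started in position $\sigma$ with cutoff $z\in Z$, succeeds undetected. Then*

$$U_{4z}(\sigma)\le\tfrac87\,g+\gamma .$$

*Proof.* We use induction on the number of vertices outside $S\cup X$. The claim is clear if $\varphi\in S$ or the frontier is empty.

*Failed tests certify quietness.* Suppose that $(e,z')$ fails with an accurate estimate, in this call or a nested one. The induction hypothesis applies to the head $w$ of $e$. With (2), it gives

$$p_e(k_e)\,U_{4z'}(w,R)\le\tfrac87\cdot2z'\tau_e+\gamma\le4z'\tau_e .$$

So $e$ is $4z'$-quiet.

*The final position.* Let $\sigma'$ be the final position, which owns every vertex reached outside $X$. Suppose that the run did not succeed and that all its estimates were accurate.

If the outermost call returned, every frontier control failed at price $z$. Lemma A.1 then gives $U_{4z}(\sigma')=0$.

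Otherwise the run was detected during an attempt at some price $z'$. We claim that

$$U_{4z}(\sigma')\le U_0(\sigma')\le8z'. \tag{3}$$

This is trivial if $z'=1$, so let $z'<1$. The prices most recently chosen by the active calls, from outermost to innermost, satisfy $z_1\le\dots\le z_j=z'$. This holds because each is the cutoff of the next call.

The tail of each frontier control of $\sigma'$ is owned by one active call, say the $i$-th. That call chose the largest passing price, so the control failed at price $2z_i$. It is therefore $8z_i$-quiet, and hence $8z'$-quiet. Lemma A.1 and (1) give (3).

*Charging detections to successes.* Call an attempt *credited* if it succeeds undetected and the call that it launches reaches $\varphi$ undetected. Credited attempts occur only in successful runs. Their calls are nested, so their heads lie on one path. There are at most $D$ of them, and their expected number is at most $Dg$.

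Consider an attempt on $e=(v,w)$ at price $z'$ whose estimate was accurate. Convexity gives $\exp(\mu\ell_e)-1\le\mu\tau_e$. Using (2),

$$z'\bigl(1-\exp(-\mu\ell_e)\bigr)\le\mu\exp(-\mu\ell_e)\,z'\tau_e\le\mu\exp(-\mu\ell_e)\,p_e(k_e)\,G(w,R,z').$$

The left side is $z'$ times the conditional probability of detection during this attempt. The right side is $\mu$ times the conditional probability that the attempt is credited. Summing over attempts,

$$\mathbb E\bigl[z'\,;\ \text{detected, all estimates accurate}\bigr]\le\mu Dg .$$

Lemma A.2 and (3) now give $U_{4z}(\sigma)\le g+8\mu Dg+\gamma=\frac87g+\gamma$. ∎

Taking $z=z_0$ and using (1), we obtain

$$g\ge\tfrac78\,U_0(\sigma)-5z_0. \tag{4}$$

### A.3 Removing the Factor 7/8

Return to the original problem and rescale so that $\lambda=1$. Raise every length to at least $\varepsilon/(4Q)$. This lowers $V^*$ by at most $\varepsilon/4$. A policy designed for the raised lengths does at least as well on the true ones.

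Put $\alpha=2800D$ and $n=\lceil\log_2(4/\varepsilon)\rceil$. Let $z_0$ be the largest power of $1/2$ that is at most $\varepsilon/20$, and put $\gamma=z_0\varepsilon/(200Q)$. For $i=0,\dots,n$, define

$$\lambda_i=\frac{2^{n-i}}{50},\qquad \nu_i=\frac{\lambda_i}{56D}=\frac{2^{n-i}}{\alpha}.$$

**The policy.** In phase $i$, run $\mathrm{Explore}$ from the whole reached set, with $X=\emptyset$, cutoff $z_0$ and lengths $\lambda_i\ell$. The condition on $\gamma$ holds because $\lambda_i\ge1/50$.

The phase ends when a private exponential clock of rate $\nu_i-1/\alpha$ rings. The last phase has no such clock. An attempt that would overrun the clock is not started. For the analysis, the attacker idles until the clock rings, which can only lower its value.

**Its value.** Playing on $\ell/\alpha$ is the same as being detected at rate $1/\alpha$. In phase $i$, the earlier of the private clock and the detection clock has rate $\nu_i$. Independently of its time, it is the detection clock with probability $2^{i-n}$.

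We may therefore run all phases for independent exponential durations of rates $\nu_i$, and choose independently the phase at whose end detection occurs. Let $r_i$ be the probability that this is phase $i$. Then

$$\sum_i r_i=1,\qquad r_i\le2^{i-n},\qquad r_n=\prod_{j=1}^n(1-2^{-j})\ge0.28 .$$

Let $P_i$ be the probability of success by the end of phase $i$ in this process, with $P_{-1}=0$. The value of the policy is at least $\sum_ir_iP_i$.

Let $T^*$ be the completion time of an optimal policy for $\ell$ on the same control coins. That policy can be replayed from the start of any phase. So (4) gives

$$P_i-P_{i-1}\ge\tfrac78\,\mathbb E\bigl[\exp(-\lambda_iT^*)\,;\ \text{no success before phase }i\bigr]-5z_0 .$$

Put $u_i(t)=\min\{1,\frac76\exp(-\lambda_it)\}$. Since $\frac78\exp(-\lambda_it)\ge\frac34u_i(t)$ and $u_i\le1$,

$$P_i\ge\tfrac14P_{i-1}+\tfrac34\,\mathbb E\,u_i(T^*)-5z_0 .$$

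Unrolling this recurrence yields

$$\sum_ir_iP_i\ge\mathbb E\,\psi(T^*)-\tfrac{20}3z_0,\qquad
\psi=\sum_{k=0}^n\beta_ku_k,\qquad \beta_k=\tfrac34\sum_{i\ge k}r_i4^{k-i}.$$

The weights satisfy

$$\beta_k\le\tfrac32\,2^{k-n},\qquad \beta_n\ge0.21,\qquad \sum_k\beta_k=\sum_ir_i\bigl(1-4^{-i-1}\bigr)\ge1-2^{-n}.$$

We claim that $\psi(t)\ge\exp(-t)-2^{-n}$ for all $t\ge0$.

- **Case $t\le2$.** Since $\ln\frac76>0.15$, we have $u_k(t)=1$ unless $2^{k-n}<t/7.5$. The exceptional weights sum to at most $\frac32\cdot2t/7.5=0.4t$. Hence $\psi(t)\ge1-0.4t-2^{-n}$. By convexity, $1-0.4t\ge\exp(-t)$ on $[0,2]$.
- **Case $t\ge2$.** Here $\psi(t)\ge0.21\exp(-t/50)\ge\exp(-t)$.

The total loss is at most $\varepsilon/4+2^{-n}+\frac{20}3z_0<\varepsilon$.

**Running time.** Define the height of a vertex as the length of its longest path to $\varphi$. A call does polynomial work and launches $(Q/\varepsilon)^{O(1)}$ real or simulated calls. Each starts at a vertex of smaller height than the highest vertex that the caller owns. The total time is $(Q/\varepsilon)^{O(D)}$. This proves Theorem 1. ∎

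## B Omitted Proof of Theorem 2

Put $m=|\mathcal E|$ and $\alpha=2800D$. For $x\in\mathcal L$, define $\ell(x)=\frac12(x+\mathbf 1/m)$.

We use the standard guarantee for regret matching (Hart and Mas-Colell, 2000). If the entries of the loss vectors $g_1,\dots,g_J$ lie in an interval of length $b$, its iterates satisfy $\sum_j\langle g_j,x_j-x\rangle\le b\sqrt{mJ}$ for every $x\in\mathcal L$.

In round $j$, let $\pi_j$ be the policy of Theorem 1 for $\ell(x_j)$, with error $\varepsilon/3$. Simulate it once, without detection, and let $n_e$ be its number of attempts on $e$. Define

$$\hat f_j(x)=\mathbf 1\{\text{success}\}\exp\Bigl(-\frac\lambda\alpha\sum_en_e\,\ell(x)_e\Bigr).$$

This function is convex and takes values in $[0,1]$. Given the earlier rounds, its mean is $f_j(x)=V^{\pi_j}(\ell(x)/\alpha)$.

Use $g_j=\nabla\hat f_j(x_j)$ as the loss vector. Its entries are non-positive. Since $\ell(x)_e\ge1/(2m)$, entry $e$ has magnitude at most $y\exp(-y/m)\le m$, where $y=\lambda n_e/(2\alpha)$.

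Let $x^*\in\mathcal L$ minimize $V^*(x/(2\alpha))$. Convexity and the regret bound give

$$\sum_j\bigl(\hat f_j(x_j)-\hat f_j(x^*)\bigr)\le m\sqrt{mJ}.$$

Take $J=O(m^3/\varepsilon^2)$ rounds. By Azuma's inequality, with probability at least $2/3$, the average of $f_j(x_j)-f_j(x^*)$ is at most $2\varepsilon/3$.

Output the average $\hat\ell$ of the allocations $\ell(x_j)$. Then

$$V^*(\hat\ell)\le\frac1J\sum_jV^*(\ell(x_j))\le\frac1J\sum_jf_j(x_j)+\frac\varepsilon3\le\frac1J\sum_jf_j(x^*)+\varepsilon\le V^*\Bigl(\frac{x^*}{2\alpha}\Bigr)+\varepsilon .$$

The last step uses $\ell(x^*)\ge x^*/2$. ∎

## C Omitted Proof of Theorem 3

### C.1 The Sweep

Call a control *open* if one of its $q_e$ coins is a success. Fix an integer $M\ge1$.

A *search* from a vertex $v$ succeeds at once if $v=\varphi$. Otherwise it examines the unexamined controls leaving $v$ in a fixed order. It searches recursively from the head of each open one, and stops at the first success.

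A *sweep* samples the open controls and repeats searches from $s$, until one fails or $M$ have succeeded. No control is examined twice. Let $F\le M$ be the number of paths found. Let $y_e$ be the probability that $e$ lies on one of them. Then $\sum_ey_e\le DM$.

**Lemma C.1 (Attacker's guarantee).** *For every $\ell\in\mathcal L$ and $\alpha>0$,*

$$V^*(\ell/\alpha)\ge\Pr[F=M]-\frac{\lambda q}{\alpha M}.$$

*Proof.* The attacker picks $i$ uniformly from $\{1,\dots,M\}$. It simulates the first $i-1$ searches with private coins and performs search $i$ for real. Examining a control means attempting it until success or lockout.

The real search uses only controls that the simulation did not examine. The combined record is therefore distributed as the first $i$ searches of a sweep. The durations of all searches in a sweep sum to at most $q/\alpha$. On the event $F=M$, Jensen's inequality shows that the average reward over $i$ is at least $\exp(-\lambda q/(\alpha M))$. ∎

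**Lemma C.2 (Defender's guarantee).** *Let $x_e$ be the probability that a policy $\pi$ completes at least one attempt on $e$ before detection. Then*

$$V^\pi\le\Pr[F=M]+\kappa\sum_ex_ey_e ,$$

*where $\kappa=1$ for frontier policies and $\kappa=2D$ for policies that attempt controls in any order.*

*Proof.* Run a sweep on coins independent of those faced by $\pi$. When the sweep examines $e$, let $H_e$ be the set of controls still unexamined. Let $A_e$ be the property of a set of coins that $e$ is open and that its head has an open path to $\varphi$ inside $H_e$.

Because the graph is acyclic, the recursive search finds such a path whenever one exists. So, given the sweep's history, $\Pr[A_e]$ is the probability that $e$ lands on a found path. Hence

$$\mathbb E\bigl[\mathbf 1\{e\text{ examined}\}\Pr[A_e]\bigr]=y_e. \tag{5}$$

If $F<M$, every control leaving $s$ has been examined. The path breached by a successful $\pi$ then has a last examined control $e$, and the rest of that path lies in $H_e$. In this case we say that $\pi$ *realizes* $A_e$. It remains to bound the probability of this for fixed $e$ and $H_e$.

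*Frontier policies.* Take the path along which $\pi$ first reached its vertices. When $\pi$ first attempted $e$, the later controls of that path were all unattempted. The probability of realizing $A_e$ is thus at most $x_e\Pr[A_e]$. Summing and using (5) proves the claim.

*Arbitrary order.* When $A_e$ holds, let $W_e$ be the path that the search would find, including $e$. We show that

$$\Pr[\pi\text{ realizes }A_e]\le2\sum_fx_f\Pr[A_e,\ f\in W_e]. \tag{6}$$

If $\Pr[A_e]\ge\frac12$, the term $f=e$ suffices, since the left side is at most $x_e$.

Otherwise, view $\pi$ as a randomized decision tree that reads all coins of a control at its first completed attempt. Resample the controls that it read, one at a time, in the order read. The final sample is independent of the run. So, given that $\pi$ realized $A_e$, the property fails in the final sample with probability at least $\frac12$. In that case some single resampling destroyed it.

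Condition on the first $j-1$ reads. The sample after $j-1$ resamplings has the original product distribution, and the next control $f$ is determined. Resampling $f$ can destroy $A_e$ only if $f\in W_e$. Summing over $j$ gives (6).

A control $f$ on a found path belongs to $W_e$ for at most $D$ controls $e$. Summing (6) over the examined controls therefore gives at most $2D\sum_fx_fy_f$. ∎

### C.2 Completion of the Proof

Put $\alpha=16\kappa qD/\varepsilon^2$ and $M=\lfloor\varepsilon\lambda/(4\kappa D)\rfloor$.

Suppose first that $M=0$. Then $\lambda q/\alpha<\varepsilon/4$. Lemma C.1 for a single search shows that every $V^*(\ell/\alpha)$ is at least the probability of an open path, minus $\varepsilon/4$. No attacker exceeds that probability, so any allocation works.

Now let $M\ge1$. Using $O(|\mathcal E|^2\log(2|\mathcal E|))$ sweeps, obtain empirical frequencies $\hat y_e$. With probability at least $2/3$, they satisfy $\hat y_e\ge y_e-1/|\mathcal E|$ for all $e$. Let $\hat\ell_e$ be proportional to $\hat y_e+1/|\mathcal E|$. These numbers sum to at most $2DM$, so $\hat\ell_e\ge y_e/(2DM)$.

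Completed attempts fit inside the detection time, whose mean is $1/\lambda$. Hence $\sum_ex_e\hat\ell_e\le1/\lambda$ for every policy. Lemma C.2 gives

$$V^\pi(\hat\ell)\le\Pr[F=M]+\frac{2\kappa DM}{\lambda}\le\Pr[F=M]+\frac\varepsilon2 .$$

Since $M\ge\varepsilon\lambda/(8\kappa D)$, Lemma C.1 gives $V^*(\ell/\alpha)\ge\Pr[F=M]-\varepsilon/2$ for every $\ell\in\mathcal L$. The two bounds prove the guarantee.

For a network with Parallel-AND gates, replace each such gate by a series composition. This preserves the sets of controls that complete the network. The policy of Lemma C.1 is legal in the original network, and every policy for that network is covered by Lemma C.2 with $\kappa=2D$. ∎

## D Omitted Proof of Theorem 4

We use three published results.

- **Petrank (1994).** There are a constant $c>0$ and a polynomial-time map from formulas to graphs $\Gamma$ with the following property. Satisfiable formulas give 3-colorable graphs. Unsatisfiable formulas give graphs in which every 3-coloring leaves at least a $c$ fraction of the edges monochromatic.
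- **Raz (1998).** If a two-prover game has value at most $1-\delta$, its $u$-fold parallel repetition has value at most $\exp(-c'u)$. Here $c'>0$ depends only on $\delta$ and the answer sizes.
- **Valiant and Vazirani (1986).** If a randomized polynomial-time algorithm finds the solution of every uniquely satisfiable formula, then NP = RP.

Put $\alpha=D/1000$, and let $h$ be the largest even integer that is at most $D-2$. Then $\alpha\le h/600$. Put $\eta=(h+2)^{-2}$, and define the concave function

$$\Phi(y)=1-\max\{0,1-y/2\}^2 .$$

### D.1 Step 1: A Covering Problem

**Lemma D.1.** *From a formula, one can construct in polynomial time a finite probability space $\Omega$ and a family of $KL$ subsets, each of measure $1/K$, where $L$ depends only on $h$, such that:*

1. *If the formula is satisfiable, there is a random subfamily that always covers $\Omega$ and contains each set with probability $1/L$.*
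2. *If it is unsatisfiable, any $yK$ of the sets cover measure at most $\Phi(y)+\eta$.*

*Proof.* Consider the following game on $\Gamma$. One prover receives a uniform edge and gives its endpoints distinct colors. The other receives a uniform endpoint of that edge and gives it a color. They win if they agree. For unsatisfiable formulas the value is at most $1-c/2$. Repeat the game a constant number $u$ of times in parallel, so that the value becomes at most $\eta$.

Let $(a,b)$ be the pair of questions in the repeated game. The question $a$ is uniform over $K$ possibilities, and it has $L=6^u$ possible answers, called *labels*. A label $l$ for $a$ determines the one accepted answer $l|_b$ for $b$.

An element of $\Omega$ is a tuple $(b,a_0,a_1,x)$. Here $b$ has its marginal distribution, and $a_0,a_1$ are independent draws of $a$ given $b$. The entry $x$ is a uniform $\{0,1\}$-valued function on the answers for $b$.

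The set $C(a,l)$ contains the tuples for which some $i\in\{0,1\}$ satisfies $a_i=a$ and $x(l|_b)=i$. Its measure is $\frac1{2K}+\frac1{2K}=1/K$.

*Satisfiable case.* Take a proper coloring, and permute its colors independently and uniformly in each of the $u$ coordinates. Each $a$ receives a uniform label. The labels of $a_0$ and $a_1$ induce the same answer for $b$, on which $x$ is either $0$ or $1$. So the corresponding sets cover $\Omega$.

*Unsatisfiable case.* Suppose that $n_a$ labels are chosen at $a$, so that $\mathbb E\,n_a=y$. Say that $(b,a_0,a_1)$ *agrees* if a chosen label of $a_0$ and a chosen label of $a_1$ induce the same answer for $b$. Given a triple that does not agree, the element is uncovered with probability at least $2^{-n_{a_0}-n_{a_1}}$.

By conditional independence, Jensen's inequality, and the bound $2^{-n}\ge1-n/2$ for integers $n\ge0$,

$$\mathbb E\,2^{-n_{a_0}-n_{a_1}}\ge\bigl(\mathbb E\,2^{-n_a}\bigr)^2\ge1-\Phi(y).$$

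The agreeing triples contribute at most $\mathbb E[1/(n_{a_0}n_{a_1})\,;\ \text{agree}]$ to the left side. This is at most $\eta$, because the provers can win with at least that probability. The first prover answers with a random chosen label of its question $a_0$. The second draws $a_1$ given $b$ and uses a random chosen label of $a_1$. The uncovered measure is thus at least $1-\Phi(y)-\eta$. ∎

### D.2 Step 2: Stacking the Covering Problem

Form the tree of height $h$ whose level-$i$ nodes are the sequences of $i$ sets from the family. The leaf $(C_1,\dots,C_h)$ covers $C_1\times\dots\times C_h\subseteq\Omega^h$.

For a subtree $\mathcal T$ containing the root, let $\mathrm{cov}(\mathcal T)$ be the product measure covered by its level-$h$ nodes. Define

$$\mathrm{cost}(\mathcal T)=\sum_{i=1}^hK^{-i}\cdot\#\{\text{level-}i\text{ nodes of }\mathcal T\}.$$

**Lemma D.2.** *Always $\mathrm{cov}\le\mathrm{cost}/h$. If the formula is unsatisfiable, then $\mathrm{cov}\le5\,\mathrm{cost}/h^2$.*

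*Proof.* The leaves below a level-$i$ node cover measure at most $K^{-i}$. So each of the $h$ terms of the cost is at least $\mathrm{cov}$. This proves the first claim.

For the second, put $\rho_j=5/(j+2)^2$. We show by induction that, in the same construction with height $j\le h$,

$$\mathrm{cov}\le\rho_j(1+\mathrm{cost}).$$

For $j=0$ we have $\mathrm{cov}=1\le\rho_0$.

For height $j+1$, let $C$ range over the children of the root, and put $y=\frac1K\sum_C\mathrm{cov}_C$. Since $\mathrm{cost}=\frac1K\sum_C(1+\mathrm{cost}_C)$, the induction hypothesis gives

$$\mathrm{cov}\le y\le\rho_j\,\mathrm{cost}. \tag{7}$$

Fix the last $j$ coordinates of a point. Apply Lemma D.1 to the children whose subtrees cover those coordinates. The average number of such children is $yK$, so concavity gives $\mathrm{cov}\le\Phi(y)+\eta$.

Let $t=1-\rho_{j+1}/\rho_j$, so that $t\le2/(j+3)$. For all $y\ge0$ we have $\Phi(y)\le t^2+(1-t)y$. Also $t^2+\eta\le\rho_{j+1}$. Therefore

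$$\mathrm{cov}\le\rho_{j+1}+(1-t)\rho_j\,\mathrm{cost}=\rho_{j+1}(1+\mathrm{cost}).$$

This completes the induction. Inequality (7) with $j=h-1$ proves the lemma. ∎

### D.3 Step 3: The Attack Graph

Identify the root of the tree with $s$, and add the following controls.

- Each edge into level $i$ is a control with constant success probability $L^{-i}$. Its lockout limit is $\lceil L^h\ln(100B)\rceil$, where $B$ is the number of tree edges.
- Each point of $\Omega^h$ is a vertex. Each leaf has a sure, one-attempt control to every point that it covers.
- Each point has a one-attempt control to $\varphi$, whose success probability is the measure of that point.

Call this graph a *component*. It has polynomial size and depth $h+2\le D$. We will place several components in parallel, sharing $s$ and $\varphi$.

**Lemma D.3.** *If an allocation $\ell$ gives total length $w$ to the component of a satisfiable formula, then $V^*(\ell)\ge0.62-\lambda w$.*

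*Proof.* Draw an independent random cover for each level. Attack the subtree that these covers define. Then reach every available point once and attempt its final control.

With probability at least $0.99$, no tree control locks out, and then every point is reached. Given this, some final control succeeds with probability at least $1-\exp(-1)$. The success probability is thus at least $0.62$.

A level-$i$ control is selected with probability $L^{-i}$, and then needs at most $L^i$ attempts in expectation. Every other control is attempted at most once. The expected duration is therefore at most $w$. Now use $\exp(-\lambda T)\ge1-\lambda T$. ∎

The *canonical allocation of weight $w$* gives each level-$i$ tree control the length $w/(h(KL)^i)$, and gives the component's other controls length $0$. Its total length is $w$.

**Lemma D.4.** *Give each component a canonical allocation. Assign it the number $1/w$ if its formula is satisfiable and $5/(hw)$ otherwise, where $w$ is its weight. Then $V^*$ is at most the largest of these numbers divided by $\lambda$.*

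*Proof.* Fix a policy and a component. Let $\mathcal T$ be the subtree reached before detection. The probability of success through this component is at most $\mathbb E\,\mathrm{cov}(\mathcal T)$.

A completed level-$i$ attempt increases the cost by $(KL)^{-i}$ in expectation, which is $h/w$ times its duration. By Lemma D.2, the success probability is at most the component's number times the expected duration of the completed attempts in it. These expected durations sum to at most $1/\lambda$ over all components. ∎

### D.4 Completion of the Proof

**Policies.** Use one component, the canonical allocation $\ell$ of weight $1$, and $\lambda=1/10$.

If the formula is satisfiable, Lemma D.3 gives $V^*(\ell)\ge0.52$. An $(\alpha,1/8)$-approximate policy then has value at least $0.39$ on $\ell/\alpha$. If the formula is unsatisfiable, Lemma D.4 gives $V^*(\ell/\alpha)\le50\alpha/h\le1/12$.

Simulating the policy distinguishes the two cases. Hence NP ⊆ BPP, which implies NP = RP.

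**Allocations.** We use a list-pruning argument in the style of Ogihara (1995). Suppose that we have at most $h$ formulas, exactly one of which is satisfiable. Place their components in parallel and put $\lambda=40\alpha$.

Give the satisfiable component the canonical allocation of weight $1/2$. Give each other component weight $1/(2h)$. The total is at most $1$, and all numbers in Lemma D.4 are at most $10$. Hence

$$\min_{\ell\in\mathcal L}V^*(\ell/\alpha)\le\frac{10\alpha}{\lambda}=\frac14 .$$

An $(\alpha,1/8)$-approximate allocation therefore has $V^*\le3/8$. By Lemma D.3, it gives the satisfiable component total length at least $1/(164\alpha)$.

Run the allocation algorithm polynomially many times and average the outputs. Except with exponentially small probability, at least $60\%$ of the runs are correct. The satisfiable component then receives average length greater than $1/(300\alpha)$. Fewer than $300\alpha\le h/2$ components can do so. We can thus shrink the list to at most $h/2$ formulas while keeping the satisfiable one.

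Finally, take a uniquely satisfiable formula. Maintain at most $h/2$ distinct prefixes of assignments, one of which extends to the solution. Extend each prefix by both values of the next variable. This gives at most $h$ restricted formulas, exactly one of them satisfiable, and we prune as above. After the last variable, check the surviving assignments directly.

This finds the solution in randomized polynomial time, so NP = RP. ∎
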